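# Global well-posedness of the two-dimensional Groma–Csikor–Zaiser model of dislocation densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Groma–Csikor–Zaiser system for edge dislocations in a two-dimensional channel, with the long-range elastic stress and without artificial viscosity. We prove that it has a unique global entropy solution for arbitrarily large positive data. Smooth data can develop discontinuities, so weak solutions cannot be avoided. Under a steady load, every limit point of a solution that is periodic along the channel is an equilibrium. In the one-dimensional setting of Ibrahim, Jazar and Monneau, convergence to equilibrium is exponential.

## 1. Introduction

### 1.1. The model

Let $I=(0,1)$ and $\Omega=I\times\mathbb R$. In the model of Groma, Csikor and Zaiser [1], the densities $\theta^\pm(x,y,t)$ of positive and negative edge dislocations satisfy

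$$
\partial_t\theta^\pm=\pm\,\partial_x\Big[\Big(\frac{\partial_x(\theta^+-\theta^-)}{\theta^++\theta^-}-\sigma\Big)\theta^\pm\Big],\qquad \sigma=\tau+\mathcal K(\theta^+-\theta^-), \tag{1.1}
$$

with zero flux at the walls $x=0,1$. The quotient is the back stress and $\tau$ is the applied stress. The elastic stress, in an infinite isotropic medium, is

$$
\mathcal Kg(x,y)=\int_\Omega K(x-x',y-y')\,g(x',y')\,dx'dy',\qquad K(x,y)=\mu\,\frac{x(x^2-y^2)}{(x^2+y^2)^2}.
$$

As in [2–6], there is no friction stress. We allow any $\mu\in\mathbb R$ and any bounded Borel $\tau(x,y,t)$ that is Lipschitz in $(x,t)$ uniformly in $y$.

In terms of $u=\theta^++\theta^-$ and $v=\theta^+-\theta^-$, the system is

$$
v_t=J_x,\qquad u_t=F_x,\qquad J=v_x-\sigma u,\qquad F=\frac vu\,J,\qquad \sigma=\tau+\mathcal Kv. \tag{1.2}
$$

Only $v$ diffuses, and only in the direction $x$.

Since $\int K\,dy=0$, the elastic stress vanishes for densities independent of $y$. In that case $\rho=\int_0^xv$ and $\kappa=\int_0^xu$ have fixed boundary values and solve

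$$
\kappa_t\kappa_x=\rho_t\rho_x,\qquad \rho_t=\rho_{xx}-\tau\kappa_x. \tag{1.3}
$$

### 1.2. Previous results

The existing theory concerns the one-dimensional system (1.3).

- Ibrahim [2] proved existence and uniqueness for $\tau=0$, when the system decouples.
- Ibrahim, Jazar and Monneau [3] added a viscosity $\varepsilon\theta^\pm_{xx}$ and obtained global smooth solutions for constant $\tau$, with triple-exponential bounds depending on $\varepsilon$. Ibrahim [6] extended this to prescribed variable stresses.
- Letting $\varepsilon\to0$, Ibrahim, Jazar and Monneau [4] constructed a solution of (1.3) with $\kappa$ continuous, for smooth nonnegative densities vanishing at the walls. The first equation holds in the viscosity sense and the second in distributions. Convergence to equilibrium was observed numerically for the regularized system [5].

To my knowledge, uniqueness, boundedness of the densities and long-time behaviour have remained open for (1.3) with $\tau\ne0$, and there is no global existence result for the two-dimensional system (1.1).

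For the two-dimensional model *without* back stress (the Groma–Balogh model), global weak solutions were constructed in [7], without uniqueness. Well-posedness of that model is known locally in time [8, 9], and globally after adding dissipation [9].

### 1.3. Results

We extend $u,v$ evenly in $x$, and $\sigma,J,F$ oddly, to $\mathbb T=\mathbb R/2\mathbb Z$. Requiring (1.2) on $\mathbb T$ then encodes the zero-flux condition. The extended $\sigma$ may jump at the walls; $\sigma_x$ always means its derivative away from the walls.

**All norms are taken in $x$, with a supremum over $y$:**

$$
\|g\|_p=\sup_y\|g(\cdot,y)\|_{L^p},\qquad \|g\|_{1,p}=\|g\|_p+\|g_x\|_p,\qquad \mathrm{TV}(g)=\sup_y\,|\partial_xg(\cdot,y)|(\mathbb T).
$$

Constants may always depend on $\mu$ and on the bounds for $\tau$.

**Definition.** An *entropy solution* on $[0,T]$ is a pair of bounded Borel functions $u\ge|v|$, with $v_x$ bounded, such that for every $y$:

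1. $u,v\in C([0,T];L^1(\mathbb T))$, and (1.2) holds in distributions, with $F=0$ where $u=0$;
2. for every $k>0$, with $u_k=\sqrt{k+v^2}$,

$$
\partial_t|u-u_k|-\partial_x\Big[\operatorname{sgn}(u-u_k)\Big(F-\frac{vJ}{u_k}\Big)\Big]\le \operatorname{sgn}(u-u_k)\,\frac{k\,Jv_x}{u_k^3}. \tag{1.4}
$$

It is a *BV solution* if, in addition, $\inf\theta^\pm>0$ and $\mathrm{TV}(u)+\mathrm{TV}(v_x)$ is bounded on $[0,T]$.

Positive classical solutions satisfy (1.4) with equality. At a jump of $u$ across which $v$ and $J$ are continuous, (1.4) is Kruzhkov's condition for $u_t=(vJ/u)_x$.

Bounded Borel initial data are called *admissible* if

$$
\inf\theta_0^\pm>0,\qquad \mathrm{TV}(u_0)+\mathrm{TV}(\partial_xv_0)<\infty .
$$

This includes all $\theta_0^\pm\in C_b^2(\overline\Omega)$ with positive infimum. No smallness, regularity in $y$, or compatibility at the walls is required.

**Theorem A (global well-posedness).** *For admissible data, (1.1) has a BV solution on every interval $[0,T]$. It is unique among all entropy solutions. For all $t\ge0$,*

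$$
C^{-1}e^{-Ct}\le\theta^\pm\le Ce^{Ct},\qquad \|\sigma(t)\|_\infty+\|\sigma_x(t)\|_1\le C .
$$

*For two such solutions, $d(t)=\|u(t)-\bar u(t)\|_1+\|v(t)-\bar v(t)\|_{1,1}$ satisfies*

$$
d(t)\le C_T\,d(0)^{\nu_T}\qquad(0\le t\le T),
$$

*where $C_T,\nu_T>0$ depend only on $T$ and the bounds for the data. For each $y$, the primitive $\kappa$ is a viscosity solution of $\kappa_t\kappa_x=\rho_t\rho_x$.*

**Theorem B (relaxation).**

*(i) Let $\tau$ be independent of $t$. Let $\tau$ and the admissible data be periodic in $y$, with period cell $Q$. Then*

$$
\int_0^\infty\!\!\int_Q\frac{J^2}{u}<\infty .
$$

*The trajectory is relatively weakly compact in $L^1(Q)^2$, and every limit point as $t\to\infty$ is an equilibrium: $\partial_xv_\infty=(\tau+\mathcal Kv_\infty)u_\infty$.*

*(ii) Let $\tau$ be constant. Let $u_0\ge|v_0|$ be bounded and independent of $y$, with $v_0$ Lipschitz; the densities may vanish. Then (1.3) has a solution in the sense of [4], with $\kappa_x\ge|\rho_x|$, such that*

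$$
|\kappa_x|+|\rho_{xx}|\le C,\qquad |\rho_t|+|\kappa_t|\le Ce^{-\lambda t}\qquad\text{on } I\times(0,\infty),
$$

*where $\lambda=\lambda(\tau)>0$. Hence $(\rho,\kappa)$ converges uniformly and exponentially to a pair satisfying $\rho_\infty''=\tau\kappa_\infty'$. For admissible data this is the solution of Theorem A.*

**Theorem C (loss of continuity).** *For every constant $\tau$ and every $t_1>0$, there are positive data $\theta_0^\pm\in C^\infty(\bar I)$, with initial flux compactly supported in $I$, whose solution is not continuous on $I\times(0,t_1)$.*

We do not prove uniqueness when the initial densities vanish, nor convergence to a single equilibrium in two dimensions.

### 1.4. Method

Three facts drive the proof.

First, mass is conserved on each line $y=\text{const}$, and $\mathcal K$ gains almost one $x$-derivative in our norms. This bounds the stress uniformly in time.

Second, $J$ is smoother than either $v_x$ or $\sigma u$, like the effective viscous flux of compressible fluids [10]. Since $|F|\le|J|$, it obeys a linear estimate. For constant stress, the equation for a primitive of $J$ was used in [4] to obtain interior estimates.

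Third, for smooth solutions the product $w=u^2-v^2=4\theta^+\theta^-$ satisfies

$$
w_t+\frac{vJ}{u^2}\,w_x=\frac{2w}{u^2}\,Jv_x,
$$

which contains no derivative of $J$. The functions $u_k$, used as lower barriers in [2, 3], therefore define adapted entropies in the spirit of [11]. We apply the Kruzhkov–Kuznetsov method [12, 13] with these entropies. The resulting estimate for the coupled system loses only a logarithm, so uniqueness follows as in Yudovich's theorem [14].

## 2. Two linear lemmas

**Lemma 1.** *Let $p\in\{1,\infty\}$. With norms taken over $I$:*

- *(a) $\|\mathcal Kg\|_p\le C\|g\|_p$ and $\|\mathcal Kg\|_\infty\le C\|g\|_1^{1/2}\|g\|_2^{1/2}$.*
- *(b) $\|\partial_x\mathcal Kg\|_p\le C\|g\|_p^{3/4}\|g\|_{1,p}^{1/4}$.*
- *(c) $\mathcal Kg_x=\partial_x\mathcal Kg$ if $\|g\|_{1,\infty}<\infty$ and $g$ vanishes at the walls.*

*Proof.* We have $|K(x,z)|\le C|x|/(x^2+z^2)$ and $|K_x(x,z)|\le C/(x^2+z^2)$. Hence $\int|K(x,z)|\,dz\le C$ and, with norms over $x\in(-1,1)$,

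$$
\begin{gathered}
\|K(\cdot,z)\|_{L^4}\le C\min(|z|^{-3/4},z^{-2}),\qquad \|K(\cdot,z)\|_{L^1}\le C|z|^{-1/4},\\
\|K_x(\cdot,z)\|_{L^1}\le C\min(|z|^{-1},z^{-2}).
\end{gathered}\tag{2.1}
$$

Write $\mathcal Kg(\cdot,y)=\int T_z[g(\cdot,y-z)]\,dz$, where $T_z\phi(x)=\int_IK(x-x',z)\phi(x')\,dx'$. The first bound in (2.1) is integrable in $z$. Young's inequality and $\|g\|_{4/3}\le\|g\|_1^{1/2}\|g\|_2^{1/2}$ give (a).

Integration by parts gives

$$
\partial_xT_z\phi=T_z\phi'+K(x,z)\phi(0)-K(x-1,z)\phi(1),
$$

which proves (c).

For (b), let $0<r\le1$. The region $|z|>r$ contributes at most $Cr^{-1/4}\|g\|_p$, by the bound on $K_x$. In $|z|<r$ we use the last identity. Its first term contributes at most $Cr^{3/4}\|g_x\|_p$. The boundary terms contribute at most $C\|g\|_\infty$ if $p=\infty$, and $Cr^{3/4}\|g\|_{1,1}$ if $p=1$. Take $r=\|g\|_p/\|g\|_{1,p}$. ∎

Suppose that $v_t=J_x$, with $v,J$ bounded and $J$ odd. Then $R=\int_s^tJ$ is odd and $R_x=v(t)-v(s)$, so $R$ vanishes at the walls. Applying (b) and (c) to $R$ gives, for $0\le t-s\le1$ and $p\in\{1,\infty\}$,

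$$
\|\mathcal Kv(t)-\mathcal Kv(s)\|_p\le C(t-s)^{3/4}\sup_{[s,t]}\big(\|J\|_p+\|v\|_p\big). \tag{2.2}
$$

Let $P_t$ be the heat semigroup on $\mathbb T$. For $p\le q$,

$$
\|\partial_x^jP_tg\|_q\le Ct^{-\frac j2-\frac12(\frac1p-\frac1q)}e^{-t}\|g\|_p . \tag{2.3}
$$

This holds for all $t>0$ if $j\ge1$, and for $t\le1$ if $j=0$. For $f\in C([0,T];L^1)$, the solution of $v_t=v_{xx}-f_x$ is

$$
v(t)=P_tv(0)-\int_0^t\partial_xP_{t-s}f(s)\,ds. \tag{2.4}
$$

**Lemma 2.** *Let $v$ be given by (2.4), and let $J=v_x-f$. Fix $0<t\le1$, put $Z=J(t)-P_tJ(0)$, and write $h=t-s$.*

*(i) Suppose that for every $s\in[0,t)$ we can write $f(t)-f(s)=\partial_xG_1+G_2$, with*

$$
\|G_1\|_\infty\le\alpha h,\qquad\|G_1\|_1\le\beta h,\qquad\|G_2\|_1\le\gamma h^{3/4}.
$$

*Then*

$$
\begin{gathered}
\|Z\|_\infty\le Ct^{1/4}(\alpha+\gamma),\qquad \|Z\|_1\le Ct^{1/2}(\beta+\gamma),\\
\|Z\|_\infty\le C\beta\big(1+\log^+(\alpha/\beta)\big)+C\gamma .
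\end{gathered}
$$

*(ii) If $\|f(t)-f(s)\|_1\le Lh$ for all $s\in[0,t)$, then $\|Z\|_{1,1}\le CLt^{1/2}$ and $\|Z\|_{1,2}\le CLt^{1/4}$. In particular, if $f$ is Lipschitz in time with values in $L^1$, then $J$ is continuous in $(x,t)$ for $t>0$.*

*Proof.* Differentiate (2.4) in $x$ and use $\int_0^t\partial_x^2P_{t-s}\,ds=P_t-\mathrm{Id}$. In distributions,

$$
Z=-P_t\big(f(t)-f(0)\big)+\int_0^t\partial_x^2P_{h}\big(f(t)-f(s)\big)\,ds .
$$

In case (i), (2.3) bounds the integrand by

$$
C\min(\alpha h^{-1/2},\beta h^{-1})+C\gamma h^{-3/4}\ \text{ in }L^\infty,\qquad C\beta h^{-1/2}+C\gamma h^{-1/4}\ \text{ in }L^1 .
$$

In case (ii), it bounds the integrand by $CLh^{-1/2}$ in $W^{1,1}$ and by $CLh^{-3/4}$ in $W^{1,2}$. In each case the term outside the integral is bounded by $t$ times the same expression at $h=t$. Integration gives the estimates; for the logarithmic one, split at $h=(\beta/\alpha)^2$.

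Finally, a function that is bounded in $W^{1,2}(\mathbb T)$ and weakly continuous in time is jointly continuous. ∎

## 3. The conservation law on one line

In this section $y$ is fixed. A *driver* on $[0,T]$ is a pair $(v,J)$ such that $v,v_x,J$ are bounded, $v\in C([0,T];L^1)$, and $v_t=J_x$. In particular $v$ is continuous. A driver is *regular* if $\mathrm{TV}(J)$ and $\mathrm{TV}(v_x)$ are bounded and $J$ is continuous for $t>0$. We do not assume $J=v_x-\sigma u$.

Put

$$
U(k,v)=\sqrt{k+v^2},\qquad \eta(w,k,v)=|U(w,v)-U(k,v)| .
$$

Then $U_k=1/(2U)$, $U_v=v/U$ and $U_{vv}=k/U^3$. Mollifying the driver shows that, for $k>0$,

$$
\partial_tU(k,v)-\partial_x\big(U_v(k,v)J\big)=-U_{vv}(k,v)Jv_x. \tag{3.1}
$$

A *solution for the driver* $(v,J)$ is a bounded $w\ge0$ in $C([0,T];L^1)$ such that $u=U(w,v)$ satisfies $u_t=F_x$, with $F=vJ/u$, and (1.4). In the present notation, (1.4) reads

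$$
\partial_t\eta(w,k,v)-\partial_x\big(\eta_v(w,k,v)J\big)\le\operatorname{sgn}(w-k)\,U_{vv}(k,v)Jv_x. \tag{3.2}
$$

These inequalities are preserved under bounded almost-everywhere convergence of $(w,1/w,v,v_x,J)$. This is clear for those $k$ for which the limiting set $\{w=k\}$ is null. For the remaining $k$, average the limits from the left and from the right.

**Lemma 3.** *Let $w$ be a solution for a driver $(v,J)$.*

- *(a) $\sup w(t)\le\sup w(0)+2t\,\|Jv_x\|_{L^\infty(\mathbb T\times(0,t))}$.*
- *(b) If $v_x=J+\sigma u$ with $|\sigma|\le\Lambda$, then $\inf w(t)\ge e^{-\Lambda^2t/2}\inf w(0)$.*

*Proof.* Let $\Phi_\pm(t,k)=\int(u-U(k,v))_\pm\,dx$; these are continuous nonnegative functions. Let $E_\pm=\{x:\pm(w-k)>0\}$. Combining (3.1), (3.2) and $u_t=F_x$ gives, in distributions in $(t,k)$,

$$
\partial_t\Phi_\pm\le\pm\int_{E_\pm}U_{vv}(k,v)Jv_x\,dx,\qquad \partial_k\Phi_\pm=\mp\int_{E_\pm}\frac{dx}{2U(k,v)} .
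$$

Since $U_{vv}\le1/U$, we obtain $\partial_t\Phi_++2\|Jv_x\|_{L^\infty}\partial_k\Phi_+\le0$.

In case (b), on $E_-$ we have

$$
-Jv_x=-J^2-\sigma uJ\le\tfrac14\Lambda^2u^2\le\tfrac14\Lambda^2U(k,v)^2 .
$$

Hence $\partial_t\Phi_--\frac12\Lambda^2k\,\partial_k\Phi_-\le0$.

Thus $\Phi_+$ is nonincreasing along $k'=2\|Jv_x\|_{L^\infty}$, and $\Phi_-$ along $k'=-\Lambda^2k/2$. Each stays zero if it is initially zero, which proves both claims. ∎

**Lemma 4 (stability).** *Let $w,\bar w\ge a>0$ be solutions for drivers $(v,J)$ and $(\bar v,\bar J)$. Suppose that the second driver is regular and $\mathrm{TV}(\bar w)$ is bounded. Writing $\delta$ for differences,*

$$
\|\delta w(t)\|_1\le C\|\delta w(0)\|_1+C\int_0^t\big(\|\delta w\|_1+\|\delta v\|_{1,1}+\|\delta J\|_\infty\big)\,ds ,
$$

*where $C$ depends only on $a$ and the assumed bounds.*

*Proof.* The equations for $\bar u$ and $\bar v$ show that $\bar w$ is Lipschitz in time with values in $L^1$. Its space-time gradient therefore satisfies

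$$
|D\bar w|\big(\mathbb T\times(s,t)\big)\le C(t-s). \tag{3.3}
$$

On the relevant range, $\eta$ is comparable to $|w-k|$, and $|\eta_{vv}|\le C|w-k|$. The derivatives $\eta_k$ and $\eta_{vk}$ are bounded and Lipschitz in $v$.

Evaluate unbarred functions at $z=(x,t)$ and barred functions at $z'=(x',t')$. Let $\psi=\chi(t)\omega_\varepsilon(z-z')$, where $0\le\chi\in C_c^\infty(0,T)$ and $\omega_\varepsilon$ is a mollifier. Use (3.2) for $w$ with $k=\bar w(z')$, and for $\bar w$ with $k=w(z)$. Since $\psi_t=\chi'\omega_\varepsilon-\psi_{t'}$ and $\psi_x=-\psi_{x'}$, adding the two inequalities gives

$$
-\iint\eta(w,\bar w,v)\,\chi'\omega_\varepsilon\le\iint S\psi-\iint\big(A\psi_{t'}-B\psi_{x'}\big), \tag{3.4}
$$

where

$$
\begin{aligned}
A&=\eta(w,\bar w,v)-\eta(w,\bar w,\bar v),\\
B&=\eta_v(w,\bar w,v)J-\eta_v(w,\bar w,\bar v)\bar J,\\
S&=\operatorname{sgn}(w-\bar w)\big[U_{vv}(\bar w,v)Jv_x-U_{vv}(w,\bar v)\bar J\bar v_x\big].
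\end{aligned}
$$

Clearly $|S|\le C(|w-\bar w|+|v-\bar v|+|J-\bar J|+|v_x-\bar v_x|)$.

Fix $z$, and suppose first that the barred functions are smooth. Displaying only the last argument of $\eta$, the Lipschitz chain rule gives

$$
\begin{aligned}
A_{t'}-B_{x'}={}&\big[\eta_k(v)-\eta_k(\bar v)\big]\bar w_t-\big[\eta_{vk}(v)J-\eta_{vk}(\bar v)\bar J\big]\bar w_x\\
&+\eta_{vv}(\bar v)\bar J\bar v_x-\eta_v(\bar v)\,(\bar v_t-\bar J_x).
\end{aligned}
$$

The last term vanishes, so no derivative of $\bar J$ remains:

$$
|A_{t'}-B_{x'}|\le C\big(|v-\bar v|+|J-\bar J|\big)|D\bar w|+C|w-\bar w| . \tag{3.5}
$$

In general, mollify $(\bar w,\bar v,\bar J)$. This preserves $\bar v_t=\bar J_x$. The mollified $\bar v,\bar J$ converge locally uniformly, and the gradient of the mollified $\bar w$ is dominated by the mollification of $|D\bar w|$. Hence (3.5) holds as an inequality of measures in $z'$.

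Insert (3.5) into (3.4). Use

$$
|J(z)-\bar J(z')|\le\|\delta J(t)\|_\infty+|\bar J(z)-\bar J(z')|
$$

and the analogous bound for $v$. Let $\varepsilon\to0$, using (3.3), the continuity of $\bar v,\bar J$, and the continuity of translations in $L^1$. We obtain

$$
-\int\chi'\!\int\eta(w,\bar w,v)\,dx\,dt\le C\int\chi\,\big(\|\delta w\|_1+\|\delta v\|_\infty+\|\delta v_x\|_1+\|\delta J\|_\infty\big)dt .
$$

Let $\chi$ tend to the indicator of $(0,t)$, and use $\|\delta v\|_\infty\le C\|\delta v\|_{1,1}$. ∎

**Lemma 5 (existence).** *Let $(v,J)$ be a regular driver and let $w_0\in BV$, with $w_0\ge a>0$. Suppose $4T\|J\|_{L^\infty}\|v_x\|_{L^\infty}\le a$. Then there is a solution with $w(0)=w_0$, $a/2\le w\le\sup w_0+a/2$, and*

$$
\mathrm{TV}(w(t))\le e^{Ct}\Big(\mathrm{TV}(w_0)+C\int_0^t\big(1+\mathrm{TV}(J)+\mathrm{TV}(v_x)\big)ds\Big). \tag{3.6}
$$

*Here $C$ depends only on $a$ and the sup norms of $w_0,v,v_x,J$. With $\theta^\pm=(u\pm v)/2$,*

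$$
\Big[\int\sum_\pm\theta^\pm\log\theta^\pm\,dx\Big]_0^t\le-\int_0^t\!\!\int\frac{Jv_x}{u}. \tag{3.7}
$$

*Any potential $\kappa$ with $\kappa_x=u$ and $\kappa_t=F$ is a viscosity solution of $\kappa_t\kappa_x=vJ$.*

*Proof.* Outside $[0,T]$, extend $v$ as a constant in time and $J$ by zero. Mollify the driver and $w_0$ at scale $\varepsilon$. Omitting the index $\varepsilon$, solve

$$
\partial_tU(w,v)=\partial_x\big(U_v(w,v)J\big)+\varepsilon w_{xx}. \tag{3.8}
$$

Since $v_t=J_x$, this is equivalent to

$$
w_t=2\varepsilon u\,w_{xx}-\frac{vJ}{u^2}\,w_x+\frac{2w}{u^2}\,Jv_x,\qquad u=U(w,v).
$$

The last term is at most $2\|J\|_{L^\infty}\|v_x\|_{L^\infty}$ in absolute value. The maximum principle therefore keeps $w$ in the stated range. The equation is uniformly parabolic there, so it has a smooth solution on $[0,T]$ by classical theory [15].

The derivative $p=w_x$ satisfies

$$
p_t=\Big(2\varepsilon u\,p_x-\frac{vJ}{u^2}\,p\Big)_x+\Big(\frac{2w}{w+v^2}\,Jv_x\Big)_x .
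$$

Thus $\frac d{dt}\|p\|_1\le C(\|p\|_1+1+\|J_x\|_1+\|v_{xx}\|_1)$, which yields (3.6) in the limit.

It follows that $u$ is bounded in $L^\infty_tBV_x$, and $u_t$ is the $x$-derivative of a function bounded in $L^\infty_tL^1_x$. A subsequence therefore converges in $C([0,T];L^1)$. Subtracting (3.1) from (3.8) and multiplying by $\operatorname{sgn}(w-k)$ gives (3.2) with the extra term $\varepsilon|w-k|_{xx}$. Hence the limit is a solution.

Equation (3.8) also gives $\theta_t^\pm=\pm(\theta^\pm J/u)_x+\frac\varepsilon2w_{xx}$. Therefore

$$
\frac d{dt}\int\sum_\pm\theta^\pm\log\theta^\pm=-\int\frac{Jv_x}u-\frac\varepsilon2\int\frac{w_x^2}{w},
$$

which yields (3.7).

Finally, the approximate potentials satisfy

$$
\kappa_t\kappa_x=vJ+2\varepsilon\kappa_x(\kappa_x\kappa_{xx}-vv_x).
$$

Suitably normalized, they converge locally uniformly, as does $vJ$ in $0<t<T$. The last assertion follows from the stability of viscosity solutions under locally uniform limits. ∎

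## 4. Uniqueness and local existence

Let $T\le1$. A *configuration* is a family, indexed by $y$, of drivers $(v,J)$ and corresponding solutions $w$. We require that it be Borel, that $v,w$ be even and $J$ odd, and that $v,v_x,J,w,1/w$ be bounded uniformly in $y$. It is *regular* if its drivers are regular and $\mathrm{TV}(J)$, $\mathrm{TV}(v_x)$, $\mathrm{TV}(w)$ are bounded.

For a configuration, put

$$
u=U(w,v),\qquad\sigma=\tau+\mathcal Kv,\qquad f=\sigma u .
$$

Its *output* is the pair $(v^*,J^*)$, where $v^*$ is the right side of (2.4) and $J^*=v_x^*-f$. By Lemma 3(b), an entropy solution with $\inf\theta_0^\pm>0$ is the same thing as a configuration with $(v^*,J^*)=(v,J)$.

By Lemma 1, $\sigma$ and $\sigma_x$ are bounded. The function $H=\int_s^tF$ is odd, and $H_x=u(t)-u(s)$ is bounded. So $H$ vanishes at the walls, and on all of $\mathbb T$,

$$
\sigma(t)\big(u(t)-u(s)\big)=\partial_x\big(\sigma(t)H\big)-\sigma_x(t)H. \tag{4.1}
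$$

This remains true if $\sigma$ comes from another configuration.

Put $V=1+\mathrm{TV}(w)+\mathrm{TV}(J)$. Then $\mathrm{TV}(u)+\mathrm{TV}(F)+\mathrm{TV}(f)\le CV$. The equations $v_t=J_x$, $u_t=F_x$ and Lemma 1(a) give

$$
\|g(t)-g(s)\|_1\le C(t-s)\sup_{[s,t]}V\qquad\text{for }g=u,v,f. \tag{4.2}
$$

These constants depend only on the sup norms of $v,v_x,J,w,1/w$. By (4.2) and Lemma 2(ii), every BV solution is a regular configuration.

**Lemma 6.** *Consider two configurations, the second (barred) one regular. Put*

$$
\begin{gathered}
d=\|\delta u(0)\|_1+\|\delta v(0)\|_{1,1},\qquad \ell(r)=r\big(1+\log^+(1/r)\big),\\
N(t)=\sup_{[0,t]}\big(\|\delta u\|_1+\|\delta v\|_{1,1}+\|\delta J\|_1\big).
\end{gathered}
$$

*With $C$ depending only on the bounds for the configurations,*

$$
\|\delta w(t)\|_1\le Cd+C\int_0^t\big(N+\|\delta J\|_\infty\big)\,ds, \tag{4.3}
$$

$$
\|\delta u(t)\|_1+\|\delta f(t)\|_1\le C\big(\|\delta w(t)\|_1+\|\delta v(t)\|_1\big), \tag{4.4}
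$$

$$
\|\delta v^*(t)\|_1+\|\delta J^*(t)\|_1\le Cd+Ct^{1/2}N(t), \tag{4.5}
$$

$$
\|\delta J^*(t)\|_\infty\le Cd\,t^{-1/2}+C\ell(N(t)). \tag{4.6}
$$

*Proof.* Lemma 4 gives (4.3). Lemma 1(a) and the identity $\delta f=\sigma\,\delta u+\bar u\,\delta\sigma$ give (4.4). They also give $\|\delta f\|_1\le CN$, so the bound on $\delta v^*$ follows from (2.4).

By (4.1), $\delta f(t)-\delta f(s)=\partial_xG_1+G_2$, with $G_1=\sigma(t)\,\delta H$ and

$$
\begin{aligned}
G_2={}&-\sigma_x(t)\,\delta H+\big(\sigma(t)-\sigma(s)\big)\delta u(s)\\
&+\delta\sigma(t)\big(\bar u(t)-\bar u(s)\big)+\big(\delta\sigma(t)-\delta\sigma(s)\big)\bar u(s).
\end{aligned}
$$

Write $h=t-s$ and $N=N(t)$. Since $\|\delta F\|_\infty\le C$ and $\|\delta F\|_1\le CN$, we have $\|G_1\|_\infty\le Ch$ and $\|G_1\|_1\le ChN$.

The four terms of $G_2$ have the following $L^1$ bounds.

- The first is at most $ChN$, because $\sigma_x$ is bounded.
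- The second is at most $Ch^{3/4}N$, by (2.2) with $p=\infty$.
- The third is at most $ChN$, by (4.2) and $\|\delta\sigma\|_\infty\le C\|\delta v\|_{1,1}$.
- The fourth is at most $Ch^{3/4}N$, by (2.2) for $(\delta v,\delta J)$ with $p=1$.

Apply Lemma 2(i) with $\alpha=C$ and $\beta=\gamma=CN$. Since $\|\delta J^*(0)\|_1\le Cd$, this proves (4.5) and (4.6). ∎

### Uniqueness and stability

Compare a BV solution with any entropy solution having $\inf\theta_0^\pm>0$. Both equal their outputs, and $\delta v_x=\delta J+\delta f$. Lemma 6 gives

$$
N(t)\le Cd+Ct^{1/2}N(t)+C\int_0^t\ell(N(s))\,ds. \tag{4.7}
$$

For small $t$, absorb the middle term. Osgood's lemma then gives $N(t)\le Cd^{\exp(-Ct)}$, and $N=0$ if $d=0$. Repeating this on finitely many intervals proves uniqueness. It also proves the stability estimate of Theorem A, once the solutions are bounded in terms of their data in Section 5.

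### Local existence

Let the data be admissible. Put $a=\inf w_0$ and $J_0=\partial_xv_0-\sigma(0)u_0$. Then $\mathrm{TV}(J_0)<\infty$, by Lemma 1.

Let $\mathcal X$ be the set of Borel families of regular drivers on $[0,T]$, with $v$ even, $J$ odd, $v(0)=v_0$, and

$$
\|v\|_\infty\le\|v_0\|_\infty+1,\quad \mathrm{TV}(J)\le \mathrm{TV}(J_0)+1,\quad\|v_x\|_\infty\le R_1,\quad \mathrm{TV}(v_x)\le R_2 .
$$

Note that $\|J\|_\infty\le\mathrm{TV}(J)$, since $J$ is odd.

If $T$ is small in terms of $R_1$, $R_2$ and the data, Lemma 5 assigns to each element of $\mathcal X$ a solution $w$ with

$$
a/2\le w\le\sup w_0+a/2,\qquad \mathrm{TV}(w)\le\mathrm{TV}(w_0)+1 .
$$

By Lemma 4, $w$ is unique and depends continuously on $(w_0,v,J)$. It is therefore even in $x$ and measurable in $y$, and we have a regular configuration.

Lemma 1 gives $\|f\|_\infty\le C_0$, independently of $R_1,R_2$, and $\mathrm{TV}(f)\le C_1(R_1)$, independently of $R_2$. By (2.4), (4.2) and Lemma 2(ii), $J^*$ is continuous for $t>0$, and

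$$
\|v^*\|_\infty\le\|v_0\|_\infty+CC_0T^{1/2},\qquad \mathrm{TV}(J^*)\le\mathrm{TV}(J_0)+C(R_1,R_2)T^{1/2}.
$$

Choose $R_1=\mathrm{TV}(J_0)+1+C_0$, then $R_2=\mathrm{TV}(J_0)+1+C_1(R_1)$, and finally $T$ small. Since $v_x^*=J^*+f$, the output belongs to $\mathcal X$.

Iterate this map, starting from $(v_0,0)\in\mathcal X$. Let $N_{n,m}$ be the quantity $N$ for the $n$th and $m$th configurations, and let $N_\infty=\limsup_{n,m\to\infty}N_{n,m}$. Lemma 6 applies with $d=0$ and uniform constants. Starred differences are the differences with indices $(n+1,m+1)$, and this shift does not change an upper limit. Using $\delta v_x^*=\delta J^*+\delta f$, Fatou's lemma and the monotonicity of $\ell$, we find that $N_\infty$ satisfies (4.7) with $d=0$.

After decreasing $T$, we conclude that $N_\infty=0$. The iterates thus converge in the norms defining $N$. The limit satisfies (1.2), (1.4) and the same bounds, so it is a BV solution. Its existence time depends only on $\inf w_0$, $\|u_0\|_\infty$, $\mathrm{TV}(u_0)$ and $\mathrm{TV}(\partial_xv_0)$.

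## 5. Global bounds and proof of Theorem A

Let $(u,v)$ be a BV solution on $[0,T]$, with $T$ arbitrary. By Lemma 4, on short time intervals $w$ coincides with the solution of Lemma 5. So (3.6) holds on such intervals, while (3.7) and the viscosity property hold throughout.

In Steps 1–3, constants depend on the data only through $\|u_0\|_\infty$ and $\|\partial_xv_0\|_\infty$. They do not depend on $T$.

**Step 1: the stress.** Conservation of mass gives $\|v\|_1\le\|u\|_1=\|u_0\|_1$. Let $\Lambda=\sup_{[0,T]}\|\sigma\|_\infty$, so that $\|f\|_1\le C\Lambda$. By (2.3) and (2.4),

$$
\|v(t)\|_2\le C+C\Lambda\int_0^\infty h^{-3/4}e^{-h}\,dh\le C(1+\Lambda).
$$

Lemma 1(a) now gives $\Lambda\le C+C(1+\Lambda)^{1/2}$, hence $\Lambda\le C$.

By Lemma 1(b) and (2.3),

$$
\|\partial_x\mathcal K\,\partial_xP_hf\|_1\le C(h^{-1/2}+h^{-5/8})e^{-h}\|f\|_1,
$$

which is integrable in $h$. Applying $\partial_x\mathcal K$ to (2.4), we conclude that

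$$
\|\sigma(t)\|_\infty+\|\sigma_x(t)\|_1+\|v(t)\|_2\le C. \tag{5.1}
$$

Since $v_x=J+f$, we also have

$$
\|v(t)\|_\infty\le C\|v(t)\|_{1,1}\le C\big(1+\|J(t)\|_\infty\big). \tag{5.2}
$$

**Step 2: the flux.** Consider an interval $[t_0,t_0+h_0]$ with $h_0\le1$, and let $X=1+\sup\|J\|_\infty$ on it. By (4.1), $f(t)-f(s)=\partial_xG_1+G_2$, with

$$
G_1=\sigma(t)H,\qquad G_2=-\sigma_x(t)H+\big(\sigma(t)-\sigma(s)\big)u(s).
$$

Because $|F|\le|J|$, we have $\|H\|_\infty\le hX$, where $h=t-s$. By (5.1), (5.2), (2.2) and conservation of mass,

$$
\|G_1\|_\infty\le ChX,\qquad\|G_2\|_1\le Ch^{3/4}X .
$$

Lemma 2(i) gives $X\le1+\|J(t_0)\|_\infty+Ch_0^{1/4}X$. Fix $h_0$ so that $Ch_0^{1/4}\le\frac12$, and iterate. This yields $\|J(t)\|_\infty\le Ce^{Ct}$.

**Step 3: the densities.** Let $Y=\sup_{[0,t]}\|u\|_\infty$. We have $u^2=w+v^2$ and $|v_x|\le|J|+\Lambda Y$. Lemma 3(a), (5.2) and Step 2 give $Y^2\le Ce^{Ct}(1+Y)$. Together with Lemma 3(b), this proves

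$$
\|u(t)\|_\infty+\|v_x(t)\|_\infty\le Ce^{Ct},\qquad w(t)\ge e^{-Ct}\inf w_0 .
$$

Since $\theta^\pm\ge w/(4u)$, the pointwise bounds of Theorem A follow.

**Step 4: total variation.** Constants may now depend on $\inf w_0$ and on an upper bound for $T$. Let $V^*=\sup_{[t_0,t_0+h_0]}V$. We have $\mathrm{TV}(v_x)\le\mathrm{TV}(J)+\mathrm{TV}(f)\le CV$. Estimate $\mathrm{TV}(w)$ by (3.6), and $\mathrm{TV}(J)$ by (4.2) and Lemma 2(ii). For small $h_0$,

$$
V^*\le e^{Ch_0}V(t_0)+Ch_0^{1/2}V^* .
$$

The constant depends only on the sup norms already controlled. Hence $V^*\le4V(t_0)$ for an $h_0$ independent of $V$. By iteration, $\mathrm{TV}(u)+\mathrm{TV}(v_x)$ is bounded on bounded time intervals in terms of the data.

Every quantity that determines the local existence time is now controlled on bounded intervals. The solution therefore extends to all $t\ge0$, and Theorem A is proved. ∎

## 6. Proof of Theorem B

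### Part (i)

By uniqueness, the solution is periodic in $y$. Let $\mathcal S(t)=\int_Q\sum_\pm\theta^\pm\log\theta^\pm$. Since $v_x=J+\sigma u$, (3.7) gives

$$
\mathcal S(t)+\int_0^t\!\!\int_Q\frac{J^2}u\le\mathcal S(0)-\int_0^t\!\!\int_Q\sigma J. \tag{6.1}
$$

Let $R(t)=\int_0^tJ$. It vanishes at the walls and $R_x=v(t)-v_0$, so $|R|\le2\|u_0\|_1$. Moreover $\sigma(t)=\sigma(0)+\mathcal KR_x(t)$.

The kernel $K$ is odd, so $\mathcal K$ is antisymmetric. By Lemma 1(c), the form $(R,\tilde R)\mapsto\int_Q\tilde R\,\mathcal KR_x$ is therefore symmetric on functions vanishing at the walls. Since $R_t=J$ and $\sigma$ is continuous in time,

$$
\int_0^t\!\!\int_Q\sigma J=\int_Q\sigma(0)R(t)+\frac12\int_QR(t)\,\mathcal KR_x(t)=\frac12\int_Q\big(\sigma(0)+\sigma(t)\big)R(t).
$$

This is bounded uniformly in $t$, by (5.1). Hence (6.1) bounds both $\sup_t\mathcal S$ and the total dissipation. The first bound gives weak compactness in $L^1(Q)$. The second, with Cauchy–Schwarz and conservation of mass, gives $\|J\|_{L^1(Q)}\in L^2(0,\infty)$.

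Suppose that $t_n\to\infty$ and $(u,v)(t_n)\rightharpoonup(u_\infty,v_\infty)$. Choose $s_n\in[t_n,t_n+1]$ with $J(s_n)\to0$ in $L^1(Q)$. Since $|F|\le|J|$ and $\int_{t_n}^{t_n+1}\int_Q|J|\to0$, the sequence $(u,v)(s_n)$ has the same weak limit.

By (2.1), $K\in L^1_yL^2_x((-1,1)\times\mathbb R)$, and by (5.1), $\|v\|_2\le C$. Continuity of translations shows that the functions $\mathcal Kv(s_n)$ are equicontinuous. They therefore converge uniformly to $\mathcal Kv_\infty$. Passing to the limit in $J=v_x-\sigma u$ proves (i).

### Part (ii)

Suppose first that the data are admissible. By uniqueness the solution is independent of $y$, so $\sigma=\tau$ on $I$. By (4.1), $f_t=(\sigma F)_x$ on $\mathbb T$. Hence

$$
J_t=J_{xx}-(\sigma F)_x,\qquad|\sigma F|\le|\tau|\,|J|. \tag{6.2}
$$

The energy estimate for the heat equation gives $J\in L^2_tH^1_x\cap H^1_tH^{-1}_x$ on bounded time intervals. Being odd, $J$ vanishes at the walls.

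Let $b=|\tau|+1$, $\varphi(x)=2e^b-e^{bx}$ and $\lambda=be^{-b}/2$. On $I$ we have $e^b\le\varphi\le2e^b$ and

$$
\varphi''+|\tau||\varphi'|=-be^{bx}\le-\lambda\varphi .
$$

Let $\zeta(r)=\sqrt{r^2+\varepsilon^2}-\varepsilon$, and test (6.2) on $I$ with $\zeta'(J)\varphi$. Young's inequality gives

$$
\frac d{dt}\int_I\zeta(J)\varphi\le\frac{\tau^2}4\int_I\zeta''(J)J^2\varphi+\int_I\zeta(J)\varphi''+|\tau|\int_I|J||\varphi'| .
$$

Since $r^2\zeta''(r)\le\varepsilon$, letting $\varepsilon\to0$ yields $\|J(t)\|_1\le Ce^{-\lambda t}$.

Duhamel's formula for (6.2) gives, for $0<h\le1$,

$$
\|J(t+h)\|_\infty\le Ch^{-1/2}\|J(t)\|_1+C\int_0^h(h-s)^{-1/2}\|J(t+s)\|_\infty\,ds .
$$

Iterating once and applying Gronwall's lemma, we get $\|J(t+1)\|_\infty\le C\|J(t)\|_1$. With Step 2 of Section 5 for $t\le1$, this proves

$$
|F|\le|J|\le Ce^{-\lambda t}.
$$

By (5.2), $v$ is uniformly bounded. Applying Lemma 3(a) on successive unit intervals gives, for $Y=\sup_{[0,t]}\|u\|_\infty$,

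$$
Y^2\le C+C\sum_{n\ge0}e^{-\lambda n}(1+Y).
$$

So $u$ and $v_x$ are uniformly bounded. Since $\rho_t=J$ and $\kappa_t=F$, these are the stated estimates. Their constants depend only on $\tau$, $\|u_0\|_\infty$ and $\|v_0'\|_\infty$.

For general data, mollify the even extensions and add $1/n$ to $u_0$. The resulting data are admissible, and the estimates are uniform in $n$. Thus $(\rho^n,\kappa^n)$ is uniformly Lipschitz and $\rho^n_{xx}$ is uniformly bounded. By Duhamel's formula for (6.2), $\rho_t^n=J^n$ is uniformly Hölder continuous on compact subsets of $\{t>0\}$. A subsequence converges locally uniformly, with $\rho^n$ converging in $C^1_{\rm loc}$ for $t>0$. The viscosity equation, the distributional equation, the initial and boundary values, and all the inequalities pass to the limit. ∎

## 7. Proof of Theorem C

Fix $J_0\in C_c^\infty(I)$ with $J_0(\frac12)=1$. Fix a smooth nondecreasing $W$, equal to $1$ on $(-\infty,-1]$ and to $2$ on $[1,\infty)$. For small $\varepsilon>0$, define data by

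$$
w_0(x)=W\Big(\frac{x-1/2}{\varepsilon}\Big),\qquad v_0'=J_0+\tau\sqrt{w_0+v_0^2},\quad v_0(\tfrac12)=1,\qquad u_0=\sqrt{w_0+v_0^2}.
$$

These data are smooth, have initial flux $J_0$, and are admissible uniformly in $\varepsilon$.

By Section 5, (4.2) and Lemma 2(ii), the solutions satisfy, uniformly for $s,t\le1$,

$$
\begin{gathered}
C^{-1}\le u\le C,\qquad \mathrm{TV}(u)+\|v_x\|_\infty\le C,\qquad \|J(t)-P_tJ_0\|_{1,2}\le Ct^{1/4},\\
\|u(t)-u(s)\|_1+\|v(t)-v(s)\|_1\le C|t-s| .
\end{gathered}
$$

Hence $g=vJ$ satisfies $\|g_x\|_2\le C$, and $g(x,t)\to1$ as $(x,t)\to(\frac12,0)$, uniformly in $\varepsilon$.

Suppose that $u$ is continuous on $I\times(0,t_1)$ for every small $\varepsilon$. Let $\Phi\in C^2$, and define $\Psi$ by $\Psi'(r)=-\Phi'(r)/r^2$. The ordinary chain rule holds for continuous BV functions [16]. Applied to $u_t=(g/u)_x$, it gives

$$
\partial_t\Phi(u)-\partial_x\big(g\Psi(u)\big)=g_x\Big(\frac{\Phi'(u)}u-\Psi(u)\Big). \tag{7.1}
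$$

The rescaled functions $u(\frac12+\varepsilon x,\varepsilon t)$ have the same BV and time-Lipschitz bounds. A subsequence converges, locally uniformly in time with values in $L^1_{\rm loc}(\mathbb R)$, to a function $\hat u$ on $\mathbb R\times[0,\infty)$ with $\hat u(\cdot,0)=\sqrt{1+W}$. The rescaled $g$ tends to $1$ locally uniformly, and its $x$-derivative is $O(\varepsilon^{1/2})$ in $L^2$. Thus (7.1) becomes

$$
\partial_t\Phi(\hat u)=\partial_x\Psi(\hat u)\qquad\text{for every }\Phi\in C^2 .
$$

So $\hat u$ solves $\hat u_t+(-1/\hat u)_x=0$ and dissipates no entropy. For every $T>0$, the reversed function $\tilde u(x,t)=\hat u(-x,T-t)$ is therefore also an entropy solution.

The flux $-1/u$ is uniformly concave on the range of $\hat u$. For such a flux, Oleinik's inequality [17] states that every entropy solution satisfies $\tilde u_x(\cdot,t)\ge-C/t$, with $C$ depending only on the concavity. At $t=T$ this gives $\partial_x\sqrt{1+W}\le C/T$. Letting $T\to\infty$ contradicts the choice of $W$. ∎
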